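# The cardinality spectra of universal sequences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A family $W=(w_i)$ of semigroup words is *universal* for a semigroup $M$ if, for all *targets* $m_i\in M$, the letters can be given values in $M$ so that $w_i=m_i$ for all $i$. Let $\mathrm{Sym}(X)$, $I(X)$ and $\mathcal T(X)=X^X$ be the symmetric group, the symmetric inverse monoid and the full transformation monoid on $X$. For $S\in\{\mathrm{Sym},I,\mathcal T\}$, the *$S$-spectrum* of $W$ is the class of infinite cardinals $\kappa$ such that $W$ is universal for $S(\kappa)$. Put $\mathfrak c=2^{\aleph_0}$.

**Previous results.** Hyde, Jonušas, Mitchell and Péresse [6, Theorem 2.1 and its corollaries] proved that Sym-spectra and $I$-spectra are closed upwards, and contain either all or none of the cardinals above $\mathfrak c$. They asked whether the bound $\mathfrak c$ can be removed [6, Question 2.5]. They also asked whether the universal sequences for $X^X$ are the same for all infinite $X$ [6, Question 3.1]. To my knowledge both questions have remained open.

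For finite families and symmetric groups, the stability above $\mathfrak c$ is due to Droste and Shelah [4]. They determined which symmetric groups can be distinguished by finite systems of *general* equations $r(x,y)=1$ with parameters $y$. Universality allows only equations $w(x)=y$, each with its own arbitrary right-hand side. A single group word is universal for an infinite symmetric group exactly when it is not a proper power (Lyndon, Dougherty and Mycielski; see [1]). Taylor [11] realised many spectra by terms in operations of several variables.

**New results.** We answer both questions negatively and characterise all Sym-spectra and $I$-spectra.

For $B\subseteq(2^{\mathbb N})^{\mathbb N}$, write $\kappa\to B$ if for every $\rho:\kappa\to2^{\mathbb N}$ there are distinct $\xi_0,\xi_1,\dots\in\kappa$ with $(\rho(\xi_k))_k\in B$. Let $\mathcal K(B)$ be the class of *uncountable* $\kappa$ with $\kappa\to B$.

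**Theorem A.** *For $S=\mathrm{Sym}$ and for $S=I$, the $S$-spectra of sequences over finite alphabets are exactly the class of all infinite cardinals and the classes $\mathcal K(B)$ with $B$ analytic. Each of these classes is also a $\mathcal T$-spectrum.*

Call $\theta$ a *threshold* for $S$ if $\{\kappa:\kappa\ge\theta\}$ is the $S$-spectrum of such a sequence.

**Theorem B.**
1. *The cardinals $\aleph_0,\aleph_1,\aleph_2,\mathfrak c^+$ are thresholds for each of $\mathrm{Sym}$, $I$, $\mathcal T$.*
2. *Under Martin's Axiom, so is $\aleph_{n+1}$ whenever $n<\omega$ and $\aleph_n\le\mathfrak c$.*
3. *After adding $\lambda=\lambda^{\aleph_0}\ge\aleph_2$ Cohen reals to a model of CH, the only thresholds for $\mathrm{Sym}$ and $I$ are those in (1).*

Thus the bound in [6] is sharp in every model of ZFC. In the Cohen model there is a second range of stability: all cardinals in $[\aleph_2,\mathfrak c]$ have the same universal sequences for Sym, and likewise for $I$. Whether $\mathrm{Sym}(\aleph_2)$ and $\mathrm{Sym}(\aleph_3)$ have the same universal sequences is independent of ZFC $+\ \mathfrak c=\aleph_3$.

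**Theorem C.** *Some finite family of words is universal for $\mathrm{Sym}(X)$, $X$ infinite, exactly when $|X|>\mathfrak c$. Another is universal exactly when $X$ is uncountable. For $\aleph_1\le|X|\le\mathfrak c$, universality of finite families for $\mathrm{Sym}(X)$ is undecidable.*

The main step is to simulate arbitrary equations by universality (§§3–4). We then encode $\kappa\to B$ by equations (§5). We do not characterise all $\mathcal T$-spectra, and we do not settle the question for finite families or single words in $X^X$.

## 2. Preliminaries

Maps act on the right, $g^z=z^{-1}gz$, and $[a,b]=a^{-1}b^{-1}ab$. The set $X$ is always infinite. A *moiety* is a subset which has size $|X|$ and whose complement has size $|X|$. A permutation is *large* if it moves $|X|$ points, and *free* if it has $|X|$ infinite cycles and no finite cycles. Fin is the group of finitary permutations, and $\equiv$ is congruence modulo Fin. If $T$ is $g$-invariant, $g|T$ agrees with $g$ on $T$ and is the identity elsewhere.

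We use three known facts.

* **(F1)** Every permutation is a product of two free permutations (see [2]). Free permutations are mutually conjugate. So for free $s$, the commutators $[a,s]$ meet every conjugacy class. In particular every permutation is a commutator (Ore's theorem).
* **(F2)** If $g$ is large, every permutation is a product of four conjugates of $g$ (Bertram, Moran, Droste and Göbel; see [3, p. 47]).
* **(F3)** Some sequence of group words in two letters is universal for every $\mathrm{Sym}(X)$ (Galvin [5]).

Write $g^{(4)}$ for the word $g^{z_1}g^{z_2}g^{z_3}g^{z_4}$, with new letters $z_i$ at each use. It can always take the value $1$, since $g$ is conjugate to $g^{-1}$. It can take every value if $g$ is large.

**Lemma 1.** *(a) Every countable family of group words can be replaced by a countable family of semigroup words that is universal for the same groups. A finite family is replaced, effectively, by a finite family.*

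*(b) The $S$-spectrum of a countable family of semigroup words is the $S$-spectrum of a sequence over a finite alphabet.*

*Proof.* (a) Replace a word $Pa^{-1}Q$ by the three words $Pb$, $cab$, $cQ$, with $b,c$ new. One can choose $b,c$ to give these the values $m_1,m_2,m_3$ exactly when $Pa^{-1}Q=m_1m_2^{-1}m_3$. For each word, finitely many such steps remove all inverses.

(b) There is a sequence $(v_n)$ over a finite alphabet that is universal for every $S(X)$. For Sym, use (F3) and regard the two inverses as new letters. For $\mathcal T$, use Sierpiński's sequence (see [6]). For $I$, use $(\alpha v_n\beta)$ with $(v_n)$ as for Sym. Indeed, if $\alpha$ maps $X$ bijectively onto a moiety and $\beta=\alpha^{-1}$, then $\alpha\,\mathrm{Sym}(X)\,\beta=I(X)$.

Pad the given family with new letters to make it infinite, and substitute $v_n$ for the $n$th letter. As in [6, Proposition 1.2], this preserves the spectrum. ∎

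A *system* $\Sigma$ is a countable set of group equations $r(x,y)=1$ in unknowns $x$ and parameters $y$. It *holds* in a group if it has a solution for all values of the parameters.

**Lemma 2.** *Let $\Sigma_0$ be the system $[s,y]=s^2=1$, $y=s^{(4)}$, whose only parameter is $y$. It holds in $\mathrm{Sym}(X)$ for uncountable $X$, and fails in $\mathrm{Sym}(X)/\mathrm{Fin}$ for countable $X$.*

*Proof.* For uncountable $X$, pair off cycles of $y$ of equal length, leaving at most one of each length. Swapping paired cycles gives a large involution $s$ commuting with $y$.

On $\mathbb Z$, let $y$ be the shift. If $[s,y]\equiv1$, then $s$ is a translation near each end of $\mathbb Z$. If also $s^2\equiv1$, both translations are trivial. Then $s\equiv1$, so $y\not\equiv s^{(4)}$. ∎

When $|X|\le\mathfrak c$, write $X=\Lambda\times\mathbb Z$ and call the sets $\{i\}\times\mathbb Z$ *lines*. A *rigid triple* consists of the permutation $t_1$ shifting every line by $1$, the permutation $t_2$ acting as $(0\;1)$ on every line, and a permutation $t_3$ acting on the lines as pairwise distinct permutations of $\mathbb Z$.

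**Lemma 3.** *Let $t_1,t_2,t_3$ be a rigid triple.*

*(a) If $T$ is a union of lines, a permutation commuting with all three $t_k|T$ fixes $T$ pointwise.*

*(b) Suppose $t_k=p_{1k}\cdots p_{mk}$ for $k=1,2,3$, and $[p_{jk},p_{j'k'}]=1$ whenever $j\ne j'$. Then $X$ is partitioned into possibly empty unions of lines $T_1,\dots,T_m$ with $p_{jk}=t_k|T_j$.*

*Proof.* Let $H=\langle t_1,t_2,t_3\rangle$. An $H$-equivariant bijection between lines preserves the $\mathbb Z$-coordinate, because of $t_1$ and $t_2$. Because of $t_3$, it is then the identity of a single line. This proves (a).

For (b), note that $H$ contains, for each transposition of $\mathbb Z$, the permutation acting as that transposition on every line. Also $H$ normalises $A_j=\langle p_{j1},p_{j2},p_{j3}\rangle$. So the orbit relation of $A_j$ is $H$-invariant, and on each line it is either equality or universal.

Suppose $A_j$ moves a point of a line $L$. Then the relation is universal on $L$. Otherwise it links a point of $L$ to another line $L'$, and by invariance it links every point of either line to the other. It cannot then be universal on $L'$, so it defines an equivariant bijection $L\to L'$, which is impossible.

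Suppose now that $A_j$ and $A_{j'}$, with $j\neq j'$, both move points of $L=\{i\}\times\mathbb Z$. Since $L$ lies in one $A_{j'}$-orbit, two elements of $A_j$ that agree at one point of $L$ agree on $L$. Choose $a\in A_j$ with $(i,0)a=(i,1)$, and write $(i,2)a=(i',n)$. Choose $e\in\{0,1\}\setminus\{n\}$ and $f\notin\{0,1,2,n\}$, and let $\sigma\in H$ act as $(e\;f)$ on every line. Then $a^\sigma$ and $a$ agree at $(i,2)$, so $(i,0)a^\sigma=(i,1)$. But $(i,0)a^\sigma=(i,f)$ if $e=1$, and $(i,f)a^\sigma=(i,1)$ if $e=0$. Both are contradictions.

So the supports $T_j$ of the groups $A_j$ are disjoint unions of lines. They cover $X$, since $t_1$ has no fixed point, and (b) follows. ∎

## 3. Simulating equations in symmetric groups

**Proposition 4.** *For every system $\Sigma$ there is a countable family $W$ of group words with the following properties.*

*(a) If $X$ is uncountable and $\Sigma$ holds in $\mathrm{Sym}(X)$, then $W$ is universal for $\mathrm{Sym}(X)$.*

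*(b) If $|X|\le\mathfrak c$ and $W$ is universal for $\mathrm{Sym}(X)$, then $\Sigma$ holds in $\mathrm{Sym}(X)$.*

*If $\Sigma$ is finite, then $W$ is finite and computable from $\Sigma$.*

*Proof.* For a relator $r$ of $\Sigma$, take new letters $s_i,a_{ij},z_i,z_{ij}$ $(1\le i,j\le4)$. Put
$$d_{ij}=[a_{ij},s_i],\qquad u_i=[a_{i1},a_{i2}][a_{i3},a_{i4}],\qquad \Pi_i=\prod_{h,j=1}^4d_{hj}^{(4)}.$$
A *block* for $r$ consists of the 21 words
$$s_1s_2s_3s_4,\qquad d_{ij}^{\,z_{ij}},\qquad (r\,u_i\,\Pi_i)^{z_i}.$$
Let $W$ consist of the parameters of $\Sigma$, as one-letter words, and three blocks for each relator. Different blocks have different new letters.

(b) Give the parameters any targets, and fix a rigid triple. In the $k$th block for $r$, give $s_1s_2s_3s_4$ the target $t_k$ and give the other words the target $1$. In a solution all $d_{ij}=1$, so $\Pi_i=1$, and $r=u_i^{-1}$ commutes with $s_i$. This holds for each $i$, so $r$ commutes with $t_k$. By Lemma 3(a), $r=1$.

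(a) Let $\kappa=|X|$. Set the parameters equal to their targets and solve $\Sigma$, so that every $r$ equals $1$. The blocks can now be treated separately. Let the targets in a block be $t,\delta_{ij},c_i$. We need $s_1s_2s_3s_4=t$, with $d_{ij}$ conjugate to $\delta_{ij}$ and $u_i\Pi_i$ conjugate to $c_i$.

*Case 1: some $\delta_{ij}$ is large.* By (F2), choose free $s_i$ with product $t$. By (F1), choose each $a_{ij}$ so that $d_{ij}$ is conjugate to $\delta_{ij}$. Some $d_{ij}$ is large, so each $\Pi_i$ can take any value. Make $u_i\Pi_i=c_i$.

*Case 2: no $\delta_{ij}$ is large.* Then every $\delta_{ij}$ has $\kappa$ fixed points. We will take $\Pi_i=1$. Fix $i$ and drop it from the notation.

There is a countably infinite $c$-invariant set $X_0$ outside which each cycle length of $c$ occurs uncountably often or not at all. So we may write $X=X_0\sqcup(\mathbb Z\times Y)$, where $|Y|=\kappa$ and $c$ acts on $\mathbb Z\times Y$ as $\mathrm{id}\times c'$. Let $s$ fix $X_0$ pointwise and shift the $\mathbb Z$-coordinate. Split $Y$ into four $c'$-invariant sets $Y_j$ of size $\kappa$, and put $X_j=\mathbb Z\times Y_j$.

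Apply Ore's theorem on $X_0$, on $Y_3\cup Y_4$ and on $Y_1\cup Y_2$. This gives $a_1,\dots,a_4$ commuting with $s$ such that $u=c$, where $a_1,a_2$ are supported in $X_0\cup X_3\cup X_4$ and $a_3,a_4$ are supported in $X_1\cup X_2$.

Now redefine each $a_j$ on $X_j$, where it was the identity. Since $s$ is free on $X_j$, by (F1) we can give the restriction of $[a_j,s]$ to $X_j$ the cycle type of $\delta_j$. Outside $X_j$ this commutator is trivial. As $\delta_j$ has $\kappa$ fixed points, $[a_j,s]$ is conjugate to $\delta_j$. The value of $u$ is unchanged, because the letter paired with $a_j$ in $u$ is still the identity on $X_j$.

Do this for each $i$. The four $s_i$ are large and have the same cycle type. By (F2) we can conjugate the four tuples $(s_i,a_{i1},\dots,a_{i4})$ separately so that $s_1s_2s_3s_4=t$. This preserves the conjugacy classes of $d_{ij}$ and $u_i$. ∎

**Proof of Theorem C.** Apply Proposition 4 and Lemma 1(a) to the following finite systems.

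For the threshold $\mathfrak c^+$ we use centralisers, an idea that goes back to [4]. Take parameters $t_1,t_2,t_3$ and the equations $[g,t_k]=1$ and $t_1=g^{(4)}$. If $|X|\le\mathfrak c$, a rigid triple admits no solution. Let $|X|>\mathfrak c$. The orbits of any triple have at most $\mathfrak c$ isomorphism types. Pairing off isomorphic orbits and swapping them gives a large $g$ commuting with the triple.

For the threshold $\aleph_1$, use $\Sigma_0$.

Finally, let $G=\langle x\mid R\rangle$ be a finitely presented group with unsolvable word problem (Novikov–Boone). For a word $v(x)$, take the system $R(x)=1$, $y=v(x)^{(4)}$, with parameter $y$. It fails in $\mathrm{Sym}(X)$ if $v=1$ in $G$. Otherwise it holds, as one sees by letting $G$ act freely on $X$. ∎

## 4. Simulating equations in $I(X)$ and $X^X$

**Proposition 5.** *For every system $\Sigma$ there is a countable family $W$ of semigroup words such that the following hold for $M=I(X)$ and for $M=\mathcal T(X)$.*

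*(a) If $X$ is uncountable and $\Sigma$ holds in $\mathrm{Sym}(X)$, then $W$ is universal for $M$.*

*(b) If $|X|\le\mathfrak c$ and $W$ is universal for $M$, then $\Sigma$ holds in $\mathrm{Sym}(X)/\mathrm{Fin}$.*

*Proof.* The right invertible elements of $M$ are the total injections, the left invertible elements are the surjective ones, and the units are the permutations. The defect $d(\alpha)=|X\setminus X\alpha|$ is additive on total injections.

We build $W$ from four devices. For each we record when it can be solved for arbitrary targets, and what certain *test targets* force when $|X|\le\mathfrak c$.

**Device 1: declaring a word $v$ a unit.** Add the words $ve$ and $e'v$, with $e,e'$ new letters. If $v$ is a unit, all targets can be met. The test targets $1,1$ force $v$ to be a unit.

**Device 2: a reader.** Take new letters $\alpha_i,\bar\alpha_i$ $(i=1,2,3)$, declare each $\alpha_i\bar\alpha_i$ a unit, and add the word
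$$w=\bar\alpha_1\alpha_2\bar\alpha_3\alpha_3.$$

*Every $f\in M$ is a value of $w$ with all $\alpha_i\bar\alpha_i=1$.* If $|Xf|=|X|$, then $f$ is a surjective element followed by a total injection, and we take $\alpha_3=\bar\alpha_3=1$. Otherwise take $\alpha_1=\bar\alpha_1=1$ and a moiety $E\supseteq Xf$. Let $e\in M$ be an idempotent with image $E$; in $\mathcal T(X)$, choose it with all fibres over $E$ of size $|X|$. Then $f=\alpha_2e$ for some total injection $\alpha_2$. Let $\alpha_3:X\to E$ be a bijection and let $\bar\alpha_3=e\alpha_3^{-1}$. In both cases the remaining letters are chosen as one-sided inverses.

Conversely, suppose that the $\alpha_i\bar\alpha_i$ are units and $w$ is surjective. Then $\alpha_3$ is left and right invertible, so $\alpha_3$ and $\bar\alpha_3$ are units. The same argument then applies to $\alpha_2$ and $\bar\alpha_2$. Hence *$\bar\alpha_1$ is $w$ followed by a permutation*. If $w$ is a unit, all six letters are units.

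**Device 3: imposing $r=1$ on a word $r$.** Declare $r$ a unit. For every nonempty proper clopen set $C\subset2^{\mathbb N}$, add a new reader and declare its word $\alpha_1r\bar\alpha_1$ a unit. If $r=1$, all targets can be met.

For the test targets, identify $X$ with a subset of $2^{\mathbb N}$ meeting each nonempty clopen set in $|X|$ points. Let $Q=X\cap C$. In $I(X)$, the target of the reader for $C$ is a bijection $X\setminus Q\to X$. In $\mathcal T(X)$, it is a surjection whose only non-singleton fibre is $Q$. *These targets force $r\equiv1$.*

Indeed, $\bar\alpha_1$ has the same domain and fibres as the target. Put $A=X\alpha_1$. Since $\alpha_1\bar\alpha_1$ and $\alpha_1r\bar\alpha_1$ are bijections, both $A$ and $Ar$ contain $X\setminus Q$, and $|A\cap Q|\le1$. So $(Q\setminus A)r\subseteq X\setminus Ar\subseteq Q$. Thus $r$ maps at most one point of $Q$ out of $Q$. If $r$ had infinite support, there would be distinct $\xi,\eta$ with $\{\xi,\eta\}\cap\{\xi r,\eta r\}=\emptyset$. A clopen set containing the first pair and missing the second gives a contradiction.

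**Device 4: a correcting letter $p$ for a word $v$.** Take new letters $p,s,\delta$. Declare $p$ and $s$ units, and impose $vs\delta=1$ and $vsp\delta=1$. If $v$ is a unit, the test targets force $p\equiv1$.

If $v$ is a total injection, then $p$ may be any permutation fixing pointwise a set $A$ with $|A|=|X|$ and $|X\setminus A|=d(v)$. To see this, choose $s$ with $Xvs=A$ and let $\delta$ be a right inverse of $vs$. Hence, for uncountable $X$, *a product of two correcting letters may be any permutation moving at most $d(v)$ points*. One letter suffices if $d(v)<|X|$. If $d(v)=|X|$, split $X$ into two moieties invariant under the given permutation.

**The family $W$.** By (F3) we may assume that $\Sigma$ has two parameters $y_1,y_2$. This changes neither its truth in $\mathrm{Sym}(X)$ nor its truth in the quotient.

Take four readers, with words $w_1,\dots,w_4$. Number their pairs of letters $\alpha_i,\bar\alpha_i$ $(1\le i\le12)$, and impose $\alpha_i\bar\alpha_i=1$. For a word $v$ in these letters, let $\bar v$ be its reverse with barred and unbarred letters exchanged. Put
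$$\gamma=(\alpha_1\cdots\alpha_{12})^2,\qquad v_1=\gamma\,\bar w_1\bar w_2w_1w_2\,\bar\gamma,\qquad v_2=\gamma\,\bar w_3\bar w_4w_3w_4\,\bar\gamma.$$
Obtain $k_j$ from $v_j$ by inserting, before each barred letter, two new correcting letters for $\gamma^4$.

Take a letter for each unknown of $\Sigma$. Whenever $x$ is such a letter or one of $k_1,k_2$, declare $x$ a unit, take a new letter $x^*$, and impose $xx^*=1$. Finally impose all equations of $\Sigma$, writing $k_j$ for $y_j$ and $x^*$ for $x^{-1}$.

*Proof of (b).* Given permutations $y_1,y_2$, give $w_1,\dots,w_4$ permutation targets $f_1,\dots,f_4$ with $[f_1,f_2]=y_1$ and $[f_3,f_4]=y_2$. Use test targets elsewhere. In a solution the twelve $\alpha_i$ are units, $\bar\alpha_i\equiv\alpha_i^{-1}$, and every correcting letter is $\equiv1$. So $k_j\equiv\gamma y_j\gamma^{-1}$, and $\Sigma$ is solved modulo Fin for these parameters. Conjugate by $\gamma$.

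*Proof of (a).* Given arbitrary targets, solve the four readers with $\alpha_i\bar\alpha_i=1$, and put $d_i=d(\alpha_i)$. It suffices to choose the correcting letters so that $k_1,k_2$ are permutations. We can then solve $\Sigma$ for these parameters. All imposed equations will hold exactly, so all remaining targets can be met.

For a prefix of $v_j$, let $n_i$ be the number of occurrences of $\alpha_i$ minus the number of occurrences of $\bar\alpha_i$. Then $0\le n_i\le4$, and all $n_i$ vanish for the whole word. We choose the correcting letters from left to right so that the corresponding prefix of $k_j$ is a total injection of defect $\sum n_id_i$. Appending $\alpha_i$ preserves this property.

Suppose the next letter is $\bar\alpha_i$. The complement $D$ of the current image has size $d_i+d'$, where $d'$ is the required next defect. Choose $D''\subseteq X\alpha_i$ with $|D''|=d'$ and $|X\alpha_i\setminus D''|=|X|$, and put $D'=(X\setminus X\alpha_i)\cup D''$. The sets $D,D'$ have equal size, and their complements have size $|X|$. So $D$ is carried onto $D'$ by a permutation moving at most
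$$2|D|\le8\textstyle\sum_h d_h=d(\gamma^4)$$
points. Let the two correcting letters produce this permutation. The image is now $X\alpha_i\setminus D''$, on which $\bar\alpha_i$ inverts $\alpha_i$. Appending $\bar\alpha_i$ therefore gives a total injection of defect $d'$.

At the end the defect is $0$, so $k_j$ is a permutation. ∎

## 5. Encoding partition relations by equations

Fix countably many parameters $y$ and unknowns $x$. A *literal* is a condition $\xi v=\xi$ or $\xi v\ne\xi$ on a point $\xi$, where $v$ is a group word in $x,y$. A *clause* is a finite disjunction of literals. Coding sets by permutations is familiar from the first-order theory of symmetric groups [9]. Here it must be done with equations alone.

**Lemma 6.** *For every countable set $\Gamma$ of clauses there is a system $\Sigma$ such that the following hold for uncountable $X$.*

*(a) If for all $y$ there are $x$ for which $|X|$ points satisfy $\Gamma$, then $\Sigma$ holds in $\mathrm{Sym}(X)$.*

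*(b) If $|X|\le\mathfrak c$ and $\Sigma$ holds in $\mathrm{Sym}(X)/\mathrm{Fin}$, then for all $y$ there are $x$ for which some point satisfies $\Gamma$.*

*Proof.* Add parameters $t_1,t_2,t_3$, an unknown $g$, and the equation $t_1=g^{(4)}$. For each clause, list its literals as $\ell_1,\dots,\ell_{m-1}$, writing each inequality three times. Let $\ell_m$ be $\xi g=\xi$. Take new unknowns $z$ and $p_{jk}$ $(j\le m,\ k\le3)$, put $q_{jk}=p_{jk}^z$, and add the equations
$$t_k=p_{1k}\cdots p_{mk},\qquad [p_{jk},p_{j'k'}]=1\quad(j\ne j'),$$
$$[v,q_{jk}]=1\ \text{ if $\ell_j$ is }\xi v=\xi,\qquad [q_{j1}^{\,v},q_{jk}]=1\ \text{ if $\ell_j$ is }\xi v\ne\xi.$$

(a) Given $y$ and $t_1,t_2,t_3$, choose $x$ and a moiety $D$ of points satisfying $\Gamma$. For each clause, partition $D$ into sets $E_1,\dots,E_{m-1}$ such that the points of $E_j$ satisfy $\ell_j$, and $E_jv\cap E_j=\emptyset$ if $\ell_j$ is $\xi v\ne\xi$. This is possible because the nontrivial cycles of $v$ can be properly 3-coloured.

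Delete from $D$, and from all the parts, the union of the countable parts of all these partitions. Only countably many points are deleted, so each part is now empty or uncountable. Let $g$ have support exactly $D$, and put $E_m=X\setminus D$. Since $g$ is large, $t_1=g^{(4)}$ can be solved.

The group $\langle t_1,t_2,t_3\rangle$ has $|X|$ orbits, all countable. So for each clause there is a partition of $X$ into invariant sets $T_j$ with $|T_j|=|E_j|$. Put $p_{jk}=t_k|T_j$, and choose $z$ with $T_jz=E_j$. Then $q_{jk}$ is supported in $E_j$. Each commutator in the equations involves permutations with disjoint supports, so all the equations hold.

(b) Given $y$, let $t_1,t_2,t_3$ be a rigid triple. Lift a solution modulo Fin to permutations. Only countably many points violate any equation. Remove their orbits under the countable group generated by all the letters. What remains is a nonempty invariant union of lines $X'$ on which all the equations hold exactly. We work on $X'$.

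Since $t_1=g^{(4)}$, some point $\xi$ is moved by $g$. Fix a clause. Lemma 3(b) gives a partition $(T_j)$ with $p_{jk}=t_k|T_j$. Put $E_j=T_jz$. By Lemma 3(a), a permutation commuting with $q_{j1},q_{j2},q_{j3}$ fixes $E_j$ pointwise.

So if $\ell_j$ is an equality, it holds on $E_j$. If $\ell_j$ is an inequality, then the support $E_jv$ of $q_{j1}^{\,v}$ misses $E_j$, and again $\ell_j$ holds on $E_j$. In particular $\xi\notin E_m$, so $\xi$ satisfies the clause. ∎

**Proposition 7.** *For every analytic $B\subseteq(2^{\mathbb N})^{\mathbb N}$ there is a system $\Sigma_B$ with the following properties.*

*(a) If $|X|\in\mathcal K(B)$, then $\Sigma_B$ holds in $\mathrm{Sym}(X)$.*

*(b) If $|X|\le\mathfrak c$ and $\Sigma_B$ holds in $\mathrm{Sym}(X)/\mathrm{Fin}$, then $|X|\in\mathcal K(B)$.*

*Proof.* Let $B$ be the projection of a closed set $B'\subseteq(2^{\mathbb N})^{\mathbb N}\times\mathbb N^{\mathbb N}$. The set
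$$C_0=\{(r,b):(r,a)\in B'\text{ for some }a\le b\text{ pointwise}\}$$
also projects onto $B$. It is closed, since a coordinatewise bounded sequence of witnesses $a$ has a convergent subsequence. Let $C$ be its closure in $(2^{\mathbb N})^{\mathbb N}\times(\mathbb N\cup\{\infty\})^{\mathbb N}$. A point of $C$ with no coordinate $\infty$ lies in $C_0$.

Take parameters $y,y_k,y_k',y_k''$ and unknowns $g_k,h_k$ $(k\in\mathbb N)$. Define $\rho(\xi)\in2^{\mathbb N}$ by letting $\rho(\xi)(k)=1$ exactly when both $y_k$ and $y_k'$ move $\xi$. Let $\nu(\xi)$ be the least $k$ with $\xi y_k''=\xi$, or $\infty$ if there is none. Consider two conditions on $\xi$:

* **(i)** $\nu(\xi y)\le\nu(\xi)$ and $\nu(\xi y^{-1})\le\nu(\xi)$;
* **(ii)** the points $\xi g_k$ are distinct, and $\big((\rho(\xi g_k))_k,(\nu(\xi h_k))_k\big)\in C$.

Let $F$ be the free group on all these letters. The values $\rho(\xi v)$ and $\nu(\xi v)$, and the truth value of $\xi v=\xi v'$, are given by fixed continuous functions of $\{u\in F:\xi u=\xi\}\in2^F$. So "(i) or (ii)" defines a closed subset of $2^F$, and is equivalent to a countable set $\Gamma$ of clauses. Let $\Sigma_B$ be the system given by Lemma 6, together with $\Sigma_0$ in separate letters.

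(a) Let $\kappa=|X|\in\mathcal K(B)$, and fix the parameters. By Lemmas 2 and 6 it suffices to make $\kappa$ points satisfy (i) or (ii).

Suppose fewer than $\kappa$ points satisfy (i). Then there are distinct $y$-cycles $Z_i$ $(i<\kappa)$ containing no such point. On each $Z_i$ the function $\nu$ has no maximum, so it is finite and unbounded, and $Z_i$ is infinite.

Applying $\kappa\to B$ repeatedly to the points not yet used, choose distinct points $\eta_{ik}$ $(i<\kappa,\ k\in\mathbb N)$ and $b_i\in\mathbb N^{\mathbb N}$ with $((\rho(\eta_{ik}))_k,b_i)\in C_0$. Let $g_k$ send $\eta_{i0}$ to $\eta_{ik}$. Let $h_k$ send $\eta_{i0}$ to a point of $Z_i$ where $\nu\ge b_i(k)$. The domains and ranges of these partial bijections are moieties, so they extend to permutations. Every $\eta_{i0}$ satisfies (ii).

(b) By Lemma 2, $X$ is uncountable. Every subset of $X$ is the intersection of the supports of two permutations. So we can choose $y_k,y_k'$ to make $\rho$ any given map $X\to2^{\mathbb N}$. Write $X=\Lambda\times\mathbb Z$, let $y$ be the shift, and choose the $y_k''$ so that $\nu(i,n)=|n|$. No point satisfies (i). By Lemma 6, some $\xi$ satisfies (ii) for suitable $g_k,h_k$. Since $\nu$ is finite, $(\rho(\xi g_k))_k\in B$. ∎

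## 6. Proof of Theorem A

**Every listed class is a spectrum.** The class of all infinite cardinals is the spectrum of the sequences $(v_n)$ in Lemma 1. The empty class is the spectrum of any sequence with a repeated word.

Suppose $\mathcal K(B)\neq\emptyset$. Constant maps $\rho$ show that $B$ contains all constant sequences. Hence $\kappa\to B$ for every $\kappa>\mathfrak c$. Apply Proposition 4 (for Sym) or Proposition 5 (for $I$ and $\mathcal T$) to $\Sigma_B$. The resulting family is universal at every $\kappa\in\mathcal K(B)$. Every other infinite $\kappa$ is at most $\mathfrak c$, so the family is not universal there, by parts (b) of these propositions and of Proposition 7. Lemma 1 turns the family into a sequence of semigroup words over a finite alphabet.

**There are no other spectra for $S\in\{\mathrm{Sym},I\}$.** Fix $W$. If its spectrum contains $\aleph_0$, it contains all infinite cardinals by [6]. So it suffices to find an analytic $B$ such that the uncountable part of the spectrum is $\mathcal K(B)$.

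An *action* is a nonempty set $Y$ with a sequence of elements of $S(Y)$. It is *solvable* if this sequence is a value of $W$ in $S(Y)$. As in [6], every action is a disjoint union of countable connected components, and disjoint unions of solvable actions are solvable.

The actions on subsets of $\mathbb N$ form a standard Borel space $\mathcal A$. Fix a Borel surjection $r\mapsto(P(r),Q(r))$ from $2^{\mathbb N}$ onto $\mathcal A^2$. Let $B$ consist of the sequences $(r_k)$ such that either the $P(r_k)$ are not all equal, or
$$P(r_0)\sqcup\bigsqcup_kQ(r_k)\quad\text{is solvable.}$$
This set is analytic. Let $\kappa$ be uncountable.

Suppose $W$ is universal for $S(\kappa)$, and let $\rho:\kappa\to2^{\mathbb N}$. If $P\circ\rho$ is not constant, there is nothing to prove. Otherwise let $P_0$ be its value, and take a solution on $P_0\sqcup\bigsqcup_{\xi<\kappa}Q(\rho(\xi))$. Closing off in $\omega$ steps, we find a union of $P_0$ and a countably infinite set of summands that is invariant under all letters and their inverses. The solution restricts to this union. Hence $\kappa\to B$.

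Conversely, suppose $\kappa\to B$, and take an action of size $\kappa$. List its components in order type $\kappa$. We partition them recursively into countable solvable families. At each stage below $\kappa$, there are $\kappa$ unused components. Let $P_0$ be the first. Colour each other unused component $O$ by some $r$ with $Q(r)\cong O$ and with $P(r)$ a fixed copy of $P_0$. Then $\kappa\to B$ supplies countably many unused components whose union with $P_0$ is solvable. After $\kappa$ stages every component has been used, so the action is solvable. ∎

## 7. Proof of Theorem B

The classes $\mathcal K(B)$ are closed upwards, so by Theorem A we need only study their least elements. Related cardinals for Borel relations were studied by Shelah [10].

**Parts (1) and (2).** The threshold $\aleph_0$ is given by Theorem A. The whole space $B=(2^{\mathbb N})^{\mathbb N}$ gives $\aleph_1$, and $B=\{r:r_0=r_1\}$ gives $\mathfrak c^+$.

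Let $n\ge1$. Kuratowski's free set theorem [7] says that $\kappa\ge\aleph_{n+1}$ if and only if every map $F$ from $n$-element subsets of $\kappa$ to countable subsets of $\kappa$ has a *free* set of size $n+1$. Here $E$ is free if $\xi\notin F(E\setminus\{\xi\})$ for all $\xi\in E$. Consider the following statement.

> $(*_n)$ There is a Borel map $U_n:(2^{\mathbb N})^n\to2^{\mathbb N}$ such that, for $\kappa\le\mathfrak c$, every map $\kappa^n\to2^{\mathbb N}$ has the form $U_n(h_1(\xi_1),\dots,h_n(\xi_n))$ for some $h_j:\kappa\to2^{\mathbb N}$.

The identity map proves $(*_1)$ in ZFC. Larson, Miller, Steprāns and Weiss [8] prove $(*_2)$ under Martin's Axiom. Then every $(*_n)$ follows, by taking $U_{n+1}(a_1,\dots,a_{n+1})=U_2(U_n(a_1,\dots,a_n),a_{n+1})$. So it suffices to show that $\aleph_{n+1}$ is a threshold if $(*_n)$ holds and $\aleph_n\le\mathfrak c$.

Regard $r\in2^{\mathbb N}$ as a tuple $(\ell(r),a_1(r),\dots,a_n(r))$ of elements of $2^{\mathbb N}$, and call $\ell(r)$ its *label*. Using $2^{\mathbb N}\cong(2^{\mathbb N})^{\mathbb N}$, let $L(r_1,\dots,r_n)$ be the countable set listed by $U_n(a_1(r_1),\dots,a_n(r_n))$. Let $B$ be the Borel set of sequences such that either two of $r_0,\dots,r_n$ have the same label, or
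$$\ell(r_j)\notin L(r_0,\dots,r_{j-1},r_{j+1},\dots,r_n)\quad\text{for all }j\le n.$$

Let $\rho:\aleph_{n+1}\to2^{\mathbb N}$. If two points have the same label, we have a sequence in $B$. Otherwise let $F(E)$ be the countable set of points whose label lies in $L(\rho(\xi_1),\dots,\rho(\xi_n))$ for some ordering $\xi_1,\dots,\xi_n$ of $E$. A free set gives a sequence in $B$. So $\aleph_{n+1}\to B$.

On $\aleph_n$, choose $F$ with no free set of size $n+1$, and choose distinct labels. By $(*_n)$, choose the other coordinates of $\rho$ so that, for distinct $\xi_1,\dots,\xi_n$, the set $L(\rho(\xi_1),\dots,\rho(\xi_n))$ contains the labels of $F(\{\xi_1,\dots,\xi_n\})$. This $\rho$ shows that $\aleph_n\not\to B$.

**Part (3).** We use the standard isomorphism-of-names argument. Let $V\models\mathrm{CH}$, and let $G:\lambda\to2$ be Cohen generic over $V$. In $V[G]$ we have $\mathfrak c=\lambda$. Since every threshold is at most $\mathfrak c^+$, it suffices to show in $V[G]$ that $\lambda\to B$ implies $\aleph_2\to B$ for analytic $B$.

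Let $\rho:\omega_2\to2^{\mathbb N}$. From a name for $\rho$ we obtain a sequence in $V$ of countable sets $A_\xi\subseteq\lambda$ and codes for Borel maps $f_\xi$, with $\rho(\xi)=f_\xi(G{\restriction}A_\xi)$. Enlarge the $A_\xi$ so that each contains the support of a fixed name for a code of $B$, and so that they contain pairwise disjoint infinite sets.

By CH and the $\Delta$-system lemma in $V$, there is $J\subseteq\omega_2$ of size $\aleph_2$ such that the $A_\xi$ $(\xi\in J)$ form a $\Delta$-system with root $A$ and all $A_\xi\setminus A$ are infinite. Enumerate these differences in $V$, and let $c_\xi\in2^{\mathbb N}$ be the corresponding restrictions of $G$. There are only $\aleph_1$ Borel codes in $V$. So, after shrinking $J$ in $V$, there is a single Borel map $f$ coded in $V'=V[G{\restriction}A]$ with $\rho(\xi)=f(c_\xi)$ for all $\xi\in J$. The set $B$ is also coded in $V'$.

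For a sequence $(e_n)$ in $2^{\mathbb N}$, let $\varphi((e_n))$ be the statement
$$(f(e_{n_k}))_k\in B\quad\text{for some distinct }n_0,n_1,\dots$$
This is $\Sigma^1_1$ with parameters in $V'$, so it is absolute between $V[G]$ and the intermediate models used below.

In $V$, split $\lambda\setminus A$ into $\lambda$ countably infinite sets. These give mutually generic Cohen reals $d_i$ $(i<\lambda)$ over $V'$. Apply $\lambda\to B$ to $i\mapsto f(d_i)$. By the countable chain condition, the resulting indices lie in a countably infinite set $J_0\in V$. So $\varphi$ holds for $(d_i)_{i\in J_0}$, enumerated in $V$, and this sequence is Cohen generic over $V'$.

Some finite condition therefore forces over $V'$ that the generic sequence satisfies $\varphi$. The statement $\varphi$ is invariant under permutations of the indices, and such a permutation can make this condition compatible with any other. Hence every condition forces $\varphi$. In particular $\varphi$ holds for $(c_\xi)_{\xi\in J_1}$, where $J_1\in V$ is any countably infinite subset of $J$. This gives distinct $\xi_k$ with $(\rho(\xi_k))_k\in B$. So $\aleph_2\to B$. ∎
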